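# Optimal Information–Disturbance Trade-off for Quantum Key Distribution with Sequentially Sent Entangled Qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

O. Ahonen proposed a variant of BB84 in which groups of $N$ qubits are entangled by a public gate and then sent and acknowledged one at a time. For $N=2$ and a restricted intercept-resend attack, he found numerically that the eavesdropper's information per unit error rate drops by a factor of eight. General attacks and larger groups were left open.

This paper determines the best possible performance of the protocol for large groups, against all attacks that respect the order of transmission. For almost every gate, an attack causing a bit error rate $Q$ yields at most $[2+O(\sqrt{\log N/N})]\,Q+2^{-\Omega(N)}$ bits per sifted bit, and secret key is obtained at rate $1-2Q-o(1)$. No gate can improve on $2Q$ or on $1-2Q$.

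Against adaptive intercept-resend attacks with arbitrary single-qubit measurements, the factor of eight becomes a factor of order $N$, which is the optimal order. It becomes exponential in $N$ when the bits discarded in sifting are taken into account. Random circuits of polynomial size achieve these bounds. Clifford gates, including the one originally proposed, give no advantage against general attacks.

**Keywords:** Quantum key distribution, BB84, Entanglement, Random unitaries

## 1 Introduction

Two parties who want to communicate in secret need a shared key. The protocol BB84 of C. H. Bennett and G. Brassard [1] lets them create one over an insecure quantum channel, because an eavesdropper who learns something about the key also causes errors in it. A basic measure of such a protocol is therefore how much information the eavesdropper obtains at a given quantum bit error rate (QBER).

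O. Ahonen [2] suggested improving this trade-off by applying a publicly known gate $U$ to each group of $N$ qubits, and releasing each qubit only after the previous one has arrived. He simulated the case $N=2$ under intercept-resend (IR) attacks in the $z$ and $x$ bases. The best gate lowered the ratio of information to QBER from the BB84 value $2$ to $1/4$. He asked what happens under adaptive measurements in arbitrary bases and under incoherent and collective attacks, and he expected larger groups to help further.

O. Ahonen, M. Möttönen, and J. L. O'Brien [3] allowed arbitrary measurement bases and found numerically the ratio $0.5965$ for $N=2$. They also stated a bound of $1/(2N)$ on the IR information for a particular $N$-qubit gate, which we show in Sec. 3.3 to fail for $N\ge3$. We know of no earlier proof that any gate improves on BB84 against general attacks.

Here we prove that almost every gate on a large group does, and that it is asymptotically optimal. The reason is that an eavesdropper with sequential access essentially cannot cause a small number of errors. Either she leaves a group intact, or about half or more of its bits come out wrong. This holds even though she knows the gate and has unlimited quantum memory and computing power.

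Section 2 collects the published results that we use. Section 3 defines the protocol and the attacks and discusses earlier work. Section 4 contains the derivations; the main results are Eqs. (21), (22), and (27). Section 5 concludes and states the limitations.

## 2 Quantum Information and Random Gates

This section states four known facts. Logarithms are to base two unless written $\ln$, and $H_{\rm bin}$ is the binary entropy. For matrices, $\|\cdot\|$ is the operator norm. We write $d=2^N$.

### 2.1 Conditional entropy

Let the system $E$ purify a state $\rho$. Let $A$ be the outcome of a projective measurement $\{P_a\}$ on $\rho$, and put $\Delta(\rho)=\sum_aP_a\rho P_a$. Then [4]

$$H(A|E)=D\big(\rho\,\|\,\Delta(\rho)\big),\tag{1}$$

where $D$ is the relative entropy. Applying one measurement to both arguments of $D$ cannot increase it.

### 2.2 Gaussian matrices

Let $Z$ be a rectangular matrix whose entries have jointly Gaussian real and imaginary parts of mean zero. The noncommutative Khintchine inequality [5] states that, for integer $q\geq1$,

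$$\mathbb E\operatorname{Tr}(ZZ^\dagger)^q\le(2q-1)!!\,\max\big\{\operatorname{Tr}(\mathbb EZZ^\dagger)^q,\ \operatorname{Tr}(\mathbb EZ^\dagger Z)^q\big\}.$$

We fix $q=2N$ and define the norm $|||Z|||=(\mathbb E\|Z\|^{2q})^{1/2q}$. Suppose both dimensions of $Z$ are at most $d^4=4^q$. Since $(2q-1)!!\le q^q$,

$$|||Z|||\le\sqrt{8N}\,\max\big\{\|\mathbb EZZ^\dagger\|,\ \|\mathbb EZ^\dagger Z\|\big\}^{1/2}.\tag{2}$$

### 2.3 Random states

Let $\psi$ be uniform on the unit sphere of $\mathbb C^d$, and let $g$ be a real function with Lipschitz constant $c$. Lévy's inequality [6] gives

$$\Pr[g(\psi)>\mathbb Eg+s]\le e^{-(d-1)s^2/c^2}.\tag{3}$$

### 2.4 Random circuits

F. Brandão, A. Harrow, and M. Horodecki [7] showed that a circuit of $\mathrm{poly}(N,t,\log(1/\zeta))$ random nearest-neighbour two-qubit gates forms an approximate $t$-design. That is, every monomial of degree $t$ in the entries of $U$ and degree $t$ in their conjugates has an expectation within $\zeta$ of its value under the Haar measure.

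## 3 Quantum Key Distribution with Entangled Groups

### 3.1 Protocol

The protocol is that of Ref. [2]. For each of $M$ groups, Alice draws uniform bits $a\in\{0,1\}^N$ and bases $\theta\in\{z,x\}^N$, and prepares $U|a;\theta\rangle$. Here $|a;\theta\rangle$ is the corresponding product of BB84 states. She sends a qubit only when Bob has acknowledged the preceding one on an authenticated channel. Bob applies $U^\dagger$ to the complete group and measures each qubit in a random basis. The bases are announced after all transmissions. We assume that no qubits are lost.

Let $S$ be the set of sifted positions. Each position lies in $S$ independently with probability $p$, and we treat two values:

- $p=1/2$ describes the protocol as it is run. The discarded bits are not announced.
- $p=1$ is the accounting of Refs. [2,3], in which every bit of a group counts towards the key.

The QBER $Q$ is the mean probability of an error at a sifted position. Eve's information per sifted bit is

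$$I=\frac{1}{pNM}\,I(A_S:E\,|\,\theta,S),\tag{4}$$

where $A_S$ is Alice's sifted key and $E$ is everything Eve holds. If $E$ is quantum, this is the Holevo information, which bounds what any later measurement reveals.

### 3.2 Attacks

#### Intercept-resend

For each qubit, Eve does one of two things. She forwards it, possibly after a rotation, or she measures it with an arbitrary POVM and sends a fresh qubit in any state. All her choices may be random and may depend on her earlier results. This class contains the attacks simulated in Refs. [2,3].

#### Coherent attack

Eve interacts arbitrarily with each passing qubit, using a probe of unlimited size that she keeps across all groups. She is constrained only by the acknowledgements. This class contains the incoherent, collective, and EPR-pair attacks described in Ref. [2].

One coherent attack works against every gate. With probability $\xi$, Eve stores a whole group and sends Bob maximally mixed qubits. After the bases are announced, she applies $U^\dagger$ and reads all of its bits. Then $Q=\xi/2$ and

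$$I=2Q.\tag{5}$$

Conditioned on Eve's data, Alice and Bob share $1-2Q$ bits of mutual information per sifted bit. By U. Maurer's bound [8], no public discussion gives a higher asymptotic key rate.

### 3.3 Previously proposed gates

The best gate found in Ref. [2] is $e^{i\pi\sigma_y\otimes\sigma_y/4}$, which is a Clifford gate. Against any Clifford gate, Eve can proceed as follows. She prepares a probe in the state $\sum_{u,v}\sqrt{\mu(u,v)}\,|u,v\rangle$, where under $\mu$ the $2N$ bits of $(u,v)$ are independently $1$ with probability $Q$. Controlled on the probe, she applies $U\sigma_x^u\sigma_z^vU^\dagger$. This is a product of single-qubit operators, so she can apply it one qubit at a time.

After Bob's decoding, this is the optimal collective attack on BB84. For each key bit $a_j$, Eve holds a qubit in the state $\sqrt{1-Q}\,|0\rangle\pm(-1)^{a_j}\sqrt Q\,|1\rangle$, with a sign she knows. Hence

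$$I=H_{\rm bin}(Q),\tag{6}$$

exactly as without the gate.

The recursion defining the gate $U_N^\star$ of Ref. [3] unfolds, up to a single $\sigma_y$, to

$$U_N^\star=\prod_{j=1}^{N-1}\frac{\mathbf 1\pm i\sigma_y^{(j)}\sigma_y^{(j+1)}}{\sqrt2}.$$

This is also a Clifford gate. For $1<j<N$ it conjugates $\sigma_z^{(j)}$ to $\pm\sigma_y^{(j-1)}\sigma_z^{(j)}\sigma_y^{(j+1)}$. It conjugates $\sigma_x^{(1)}$ to $\pm\sigma_z^{(1)}\sigma_y^{(2)}$, and similarly at the other end.

Let Eve measure $\sigma_z$ at the odd positions and $\sigma_y$ at the even ones. She then learns each odd bit for one of Alice's two bases, so $I\ge1/4$ for every $N$. The bound $1/(2N)$ stated for this gate is therefore incorrect for $N\ge3$.

### 3.4 Other protocols

Sending the parts of a state at different times goes back to L. Goldenberg and L. Vaidman, and to M. Koashi and N. Imoto [9].

For ordinary BB84, Z. Shi *et al.* [10] recently showed that the tolerable QBER is exactly 20% with classical post-processing. It is 25% with quantum post-processing [10,11]. H. F. Chau's high-dimensional protocols tolerate error rates approaching 50% [12], but they use exponentially many bases or encode one raw bit per high-dimensional system. The protocol studied here keeps the bases and the sifting efficiency of BB84.

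Quantum authentication [13] also forces an attack to be either trivial or detected, but it uses a secret key. Keyless tamper detection with Haar-random gates [14] has been proved for attack families of limited size. In our setting, the order of transmission replaces both the key and the size limit. Our IR bound is a form of information locking, and its proof adapts the concentration method of Ref. [15].

## 4 Analysis and Results

We first express sequential access as an operator inequality. We then show that a random gate has a property which, together with this inequality, rules out errors of low weight. Coherent and IR attacks are treated next, and polynomial-size circuits last. Throughout, $N\ge128$.

### 4.1 Error patterns and sequential access

We use the entanglement-based description of Ref. [16]. For each group, Alice prepares $|\Phi\rangle=d^{-1/2}\sum_i|i\rangle|i\rangle$, keeps the first half $R$, and sends the second. Applying $U^{\rm T}$ to $R$ and measuring in the bases $\theta$ prepares $U|a;\theta\rangle$ with uniform $a$. These steps, and Bob's, can be postponed until all qubits have arrived.

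Fix one group. Let $J$ be the state of $R$ and Bob's qubits $B$ before decoding, with everything else traced out. The decoded state is $W^\dagger JW$, where $W=\bar U\otimes U$. Note that $W|\Phi\rangle=|\Phi\rangle$. We write $\Phi=|\Phi\rangle\langle\Phi|$.

The Bell states $|u,v\rangle=(\mathbf 1\otimes\sigma_x^u\sigma_z^v)|\Phi\rangle$ are labelled by *error patterns* $(u,v)\in\{0,1\}^{2N}$, of Hamming weight $w=|u|+|v|$. Define

$$\mu(u,v)=\langle u,v|W^\dagger JW|u,v\rangle,\qquad \delta=1-\mu(0,0)=1-\operatorname{Tr}(\Phi J).$$

The bit error $b_j$ at position $j$ is $u_j$ if $\theta_j=z$ and $v_j$ if $\theta_j=x$. We call the other of the two bits the phase error $f_j$. The QBER of the group is thus

$$Q=\frac{\mathbb E_\mu w}{2N}.\tag{7}$$

Split the group into its first $N-m$ qubits (index 1) and its last $m$ qubits (index 2), and put $k=2^m$. When $B_1$ reaches Bob, the partners of $R_2$ are still with Alice. Hence $R_2$ is maximally mixed and independent of $R_1B_1$, and nothing Eve does later acts on these three systems. This gives the semicausality condition [17]

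$$\operatorname{Tr}_{B_2}J=J_1\otimes\mathbf 1_{R_2}/k,$$

where $J_1$ is the state of $R_1B_1$.

Averaging $J$ over conjugation by the $k^2$ Pauli operators on $B_2$ therefore gives $J_1\otimes\mathbf 1/k^2$. One term of that average is $J/k^2$ and the others are positive, so

$$J\le J_1\otimes\mathbf 1_{R_2B_2}.\tag{8}$$

This holds for every group and every $m$, also when Eve attacks many groups jointly.

### 4.2 Choice of the gate

Define

$$\varepsilon_m=\sqrt{\frac{4m\ln2}{N}},\qquad\gamma_m=\Big(\frac{192N}{2^m}\Big)^2,$$

and call $m\ge1$ *admissible* if $\varepsilon_m<1$. Let $L_m$ be the set of patterns with $0<w\le(1-\varepsilon_m)N$. Let $\Pi$ project onto the corresponding Bell states, and put $\ell=|L_m|/d^2$. Then

$$\Pi\Phi=0,\qquad\operatorname{Tr}_R\Pi=\operatorname{Tr}_B\Pi=\ell d\,\mathbf 1,\qquad\ell\le e^{-\varepsilon_m^2N}=k^{-4}.\tag{9}$$

The second relation holds because Bell states have maximally mixed marginals. The third is Hoeffding's inequality.

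Let $\Gamma_m=\operatorname{Tr}_{R_2B_2}(W\Pi W^\dagger)$. We call $U$ *scrambling* if

$$\|\Gamma_m\|\le\gamma_m\quad\text{for all admissible }m.\tag{10}$$

This condition does not refer to any attack. We now show that a Haar-random gate satisfies it.

For a $d\times d$ matrix $X$ and $i\in\{0,1\}^m$, let $X_i=(\mathbf 1\otimes\langle i|)X$, a matrix of size $(d/k)\times d$. Form the row of $k^2$ blocks

$$\mathcal M(X,Y)=\big[(X_i\otimes Y_j)\Pi\big]_{i,j}.$$

It is linear in $X\otimes Y$, and $\Gamma_m=\mathcal M(\bar U,U)\mathcal M(\bar U,U)^\dagger$.

#### Step 1: Replacing the gate by a Gaussian matrix

Steps 1 and 2 follow an argument of G. Pisier [18], with the constants made explicit. Let $G$ be a $d\times d$ matrix of independent complex Gaussians of variance $1/d$. In the polar decomposition $G=U|G|$, the factor $U$ is Haar distributed and independent of $|G|$.

The operator $T=\mathbb E\,\overline{|G|}\otimes|G|$ commutes with $\bar V\otimes V$ for every unitary $V$. Also $\langle\Phi|T|\Phi\rangle=\mathbb E\operatorname{Tr}|G|^2/d=1$. By Schur's lemma,

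$$T=\Phi+\chi(\mathbf 1-\Phi),\qquad1+\chi(d^2-1)=\mathbb E(\operatorname{Tr}|G|)^2.$$

Since $\mathbb E\operatorname{Tr}|G|^2=d$ and $\mathbb E\operatorname{Tr}|G|^4=2d$, Hölder's inequality gives $\mathbb E\operatorname{Tr}|G|\ge d/\sqrt2$. Hence $\chi\ge1/3$.

Because $T\Pi=\chi\Pi$, we have $\mathbb E[\mathcal M(\bar G,G)\,|\,U]=\chi\mathcal M(\bar U,U)$. Jensen's inequality yields

$$|||\mathcal M(\bar U,U)|||\le3\,|||\mathcal M(\bar G,G)|||.\tag{11}$$

#### Step 2: Decoupling

Since $\mathbb E\,\bar G\otimes G=\Phi$, the matrix $\mathcal M(\bar G,G)$ has mean zero. By Jensen's inequality, subtracting an independent copy $\mathcal M(\bar G',G')$ cannot decrease its norm $|||\cdot|||$.

Write $G=(X+Y)/\sqrt2$ and $G'=(X-Y)/\sqrt2$, where $X$ and $Y$ are independent and distributed as $G$. The difference is then $\mathcal M(\bar X,Y)+\mathcal M(\bar Y,X)$. Each term is distributed as $\mathcal M(X,Y)$, so

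$$|||\mathcal M(\bar G,G)|||\le2\,|||\mathcal M(X,Y)|||.\tag{12}$$

#### Step 3: Variances

For any fixed matrix $C$,

$$\mathbb E\,Y_jCY_j^\dagger=\frac{\operatorname{Tr}C}{d}\mathbf 1,\qquad\mathbb E\,Y_j^\dagger Y_{j'}=\frac{\delta_{jj'}}{k}\mathbf 1,$$

and likewise for $X$. Introduce the block rows $\mathcal A=[X_i]_i$ and $\mathcal B=[(X_i\otimes\mathbf 1)\Pi]_i$. For $\mathcal M=\mathcal M(X,Y)$, Eq. (9) gives

$$\mathbb E_Y\mathcal M\mathcal M^\dagger=k\ell\,\mathcal A\mathcal A^\dagger\otimes\mathbf 1,\qquad\mathbb E_Y\mathcal M^\dagger\mathcal M=k^{-1}\mathcal B^\dagger\mathcal B\otimes\mathbf 1,$$

and

$$\|\mathbb E\mathcal A\mathcal A^\dagger\|=k,\quad\|\mathbb E\mathcal A^\dagger\mathcal A\|=k^{-1},\quad\|\mathbb E\mathcal B\mathcal B^\dagger\|=k\ell\le k^{-1},\quad\|\mathbb E\mathcal B^\dagger\mathcal B\|\le k^{-1}.$$

All dimensions are at most $d^4$. We apply Eq. (2) first to $Y$ at fixed $X$, and then to $\mathcal A$ and $\mathcal B$:

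$$|||\mathcal M(X,Y)|||\le\sqrt{8N}\Big(\sqrt{k\ell}\,|||\mathcal A|||+\frac{|||\mathcal B|||}{\sqrt k}\Big)\le8N\Big(k\sqrt\ell+\frac1k\Big)\le\frac{16N}{k}.$$

Together with Eqs. (11) and (12), this shows that

$$\mathbb E\|\Gamma_m\|^q\le(96N/k)^{2q}=(\gamma_m/4)^q.\tag{13}$$

By Markov's inequality and a union bound over $m$, a Haar-random gate is scrambling with probability at least $1-N\,16^{-N}$.

### 4.3 Analysis of a coherent attack

Let $U$ be scrambling and let the attack be arbitrary.

#### Errors of low weight

Put $\Pi'=W\Pi W^\dagger$. For every positive operator $C$ on $R_1B_1$,

$$\operatorname{Tr}[\Pi'(C\otimes\mathbf 1)]=\operatorname{Tr}(\Gamma_mC)\le\gamma_m\operatorname{Tr}C.\tag{14}$$

With Eq. (8), this immediately gives

$$\mu(L_m)=\operatorname{Tr}(\Pi'J)\le\gamma_m.\tag{15}$$

For weak attacks we need a bound proportional to $\delta$. Write $\Phi=\Phi_1\otimes\Phi_2$, and decompose $\mathbf 1-\Phi=P_1+P_2$ with

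$$P_1=(\mathbf 1-\Phi_1)\otimes\mathbf 1,\qquad P_2=\Phi_1\otimes(\mathbf 1-\Phi_2).$$

Let $\delta_i=\operatorname{Tr}(P_iJ)$, so that $\delta_1+\delta_2=\delta$. We have

$$P_1JP_1\le(\mathbf 1-\Phi_1)J_1(\mathbf 1-\Phi_1)\otimes\mathbf 1,\qquad P_2JP_2\le\delta_2P_2\le\delta_2\,\Phi_1\otimes\mathbf 1,$$

where the first inequality follows from Eq. (8). Thus Eq. (14) gives $\operatorname{Tr}(\Pi'P_iJP_i)\le\gamma_m\delta_i$ for $i=1,2$.

Since $\Pi'\Phi=0$, we can write $\Pi'\sqrt J=\Pi'P_1\sqrt J+\Pi'P_2\sqrt J$. The triangle inequality for the Hilbert–Schmidt norm yields

$$\mu(L_m)\le\gamma_m\big(\sqrt{\delta_1}+\sqrt{\delta_2}\big)^2\le2\gamma_m\delta.\tag{16}$$

#### QBER

Every nonzero pattern outside $L_m$ has $w>(1-\varepsilon_m)N$. Equations (7) and (16) therefore give $Q\ge\frac12(1-\varepsilon_m)(1-2\gamma_m)\delta$.

Choose $m=m_0=\lceil2\log N\rceil+8$. Then $\gamma_m\le9/(16N^2)$ and $\varepsilon_m^2\le(8\ln N+25)/N<1/2$. We obtain

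$$\delta\le\kappa_NQ,\qquad\kappa_N=\frac{2}{\big(1-2N^{-2}\big)\Big(1-\sqrt{(8\ln N+25)/N}\Big)}.\tag{17}$$

This inequality is linear, so it also holds when $\delta$ and $Q$ are averaged over the groups.

We also need the probability that a nonzero pattern causes no error in the sifted key. For a fixed pattern and random $\theta$ and $S$,

$$\Pr[b_S=0]=\prod_j\Big(1-\frac{p(u_j+v_j)}2\Big)\le e^{-w/4}.$$

Hence, by Eq. (15),

$$\Pr[w>0,\ b_S=0]\le\eta_N:=\min_{m\ \text{admissible}}\big(\gamma_m+e^{-(1-\varepsilon_m)N/4}\big).\tag{18}$$

The choice $m=m_0$ shows that $\eta_N\le2/N^2$. The choice $m=\lfloor N/12\rfloor$ has $\varepsilon_m<1/2$ and shows that $\eta_N=O(N^22^{-N/6})$.

#### Mutual information

Let $\rho$ be the decoded state of all $M$ groups. Giving Eve its purification can only increase her information. Fix $\theta$ and $S$, and apply Eq. (1) to Alice's measurement of her sifted qubits.

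The map $\Delta$ applies $\sigma_{\theta_j}$ with probability $1/2$ to each of these qubits. In the Bell basis, this makes the phase errors $f_S$ uniform and leaves the other bits of the pattern unchanged. Measuring both arguments of $D$ in the Bell basis thus gives

$$H(A_S|E)\ge|S|-H(f_S\,|\,\text{other bits})\ge|S|-H(f_S|b_S).$$

Since $A_S$ is uniform, Eve's information is at most $H(f_S|b_S)$. By subadditivity, this is at most the sum of the same quantity over the groups.

For one group, let $F$ indicate the event in Eq. (18). The pair $(F,b_S)$ determines whether $w=0$, and in that case $f_S=0$. Hence

$$H(f_S|b_S)\le H(F)+\delta|S|.$$

We average over $\theta$, $S$, and the groups, and use the concavity of $H_{\rm bin}$. With $\delta$ now denoting the mean over the groups,

$$I\le\delta+\frac{H_{\rm bin}(\eta_N)}{pN}.\tag{19}$$

#### Key extraction

Alice and Bob can process each group separately. Alice announces a uniformly random binary matrix $C$ with $n=\lceil\sqrt N\rceil$ rows and $|S|$ columns, together with the parities $Ca_S$. Bob accepts the group if his parities agree. They then extend a basis of the row space of $C$ to a basis of $\mathbb F_2^{|S|}$, and use the parities given by the added rows as key. This yields at least $|S|-n$ bits.

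To prove security, let $|\Psi\rangle$ purify the decoded group, with Eve and all other groups included in the purifying system. Acceptance is the event $Cb_S=0$, and its projector is diagonal in the Bell basis. This projector maps $|\Psi\rangle$ to an orthogonal sum $\Phi|\Psi\rangle+|\nu\rangle$. By Eq. (18),

$$\mathbb E_{\theta,S,C}\langle\nu|\nu\rangle=\Pr[w>0,\ Cb_S=0]\le\eta_N+2^{-n}.$$

In the component $\Phi|\Psi\rangle$, the group is in the state $|\Phi\rangle$ and is uncorrelated with everything else. Its two keys are then equal, uniform, and independent of $Ca_S$ and of the purifying system. Replacing them by an ideal key changes nothing.

Adding $|\nu\rangle$ changes the unnormalized state by at most $2\sqrt{\langle\nu|\nu\rangle}$ in trace norm. Replacing the real keys of the group by an ideal key therefore moves the final state by a trace distance of at most $2\sqrt{\eta_N+2^{-n}}$. We make this replacement one group at a time. The complete output is then within trace distance

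$$2M\sqrt{\eta_N+2^{-n}}=M\,2^{-\Omega(\sqrt N)}\tag{20}$$

of a perfect secret key of the same length.

The pattern $w=0$ is always accepted, and its probability does not depend on $S$. The expected key length per group is thus at least $(1-\delta)(pN-n)$.

#### Results

Let $N\ge128$ and $p\in\{1/2,1\}$. Equations (17) and (19) show that, **for every scrambling gate and every coherent attack,**

$$\boxed{\,I\le\kappa_NQ+\frac{2H_{\rm bin}(\eta_N)}{N}=\Big[2+O\big(\sqrt{\log N/N}\big)\Big]Q+2^{-\Omega(N)}.\,}\tag{21}$$

With the security error of Eq. (20), the expected number of secret bits per sifted bit is

$$\boxed{\,r\ge(1-\kappa_NQ)\Big(1-\frac{2\lceil\sqrt N\rceil}{N}\Big)=1-2Q-o(1).\,}\tag{22}$$

For $Q\le1/2$, the attack of Eq. (5) gives $I=2Q$ and limits the rate to $1-2Q$, whatever the gate. Both results are therefore asymptotically optimal. In particular,

$$\lim_{N\to\infty}\ \inf_U\ \sup_{\text{attacks with QBER}\,\le\,Q}I=2Q,\qquad0\le Q\le\tfrac12.$$

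The coefficient $\kappa_N$ is below $7$ for all $N\ge128$ and below $2.8$ for $N\ge1000$. At $Q=5\%$, Eve can obtain $0.286$ bits in BB84 or with any Clifford gate. With a scrambling gate she obtains less than $0.14$ bits for $N=1000$, and $0.1$ bits in the limit.

Every QBER below 50% is tolerable for large enough $N$. This is consistent with the BB84 thresholds of Sec. 3.4, because the attacks that establish them require direct access to the decoded qubits.

### 4.4 Analysis of an intercept-resend attack

#### Preliminary remarks

Refining Eve's record $e$ cannot lower her information and does not change the QBER. We may therefore assume that each record has a single Kraus operator $K_e$. It is a tensor product of single-qubit operators, each of rank one or proportional to a unitary. Given $e$, the groups are independent and their contributions add, so it suffices to treat one group.

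The record $e$ has probability $\pi_e=\operatorname{Tr}(K_e^\dagger K_e)/d$, whatever the bases. Define the product state $\tau_e=K_e^\dagger K_e/\operatorname{Tr}(K_e^\dagger K_e)$. By Bayes' theorem,

$$\Pr(a|e,\theta)=\langle a;\theta|U^\dagger\tau_eU|a;\theta\rangle.$$

If no qubit is measured, then $\tau_e=\mathbf 1/d$.

Let $\xi$ be the probability that at least one qubit is measured. We have $1-\delta=\sum_e|\operatorname{Tr}K_e|^2/d^2$ and $|\operatorname{Tr}K|^2\le\operatorname{rank}(K)\operatorname{Tr}(K^\dagger K)$. A measured qubit makes the rank at most $d/2$, so

$$\xi\le2\delta.\tag{23}$$

#### Mutual information

Define a seminorm on Hermitian matrices by

$$g(C)^2=\sum_{P\ne\mathbf 1}(p/2)^{|P|}(\operatorname{Tr}PC)^2.$$

Here $P$ runs over $\{\mathbf 1,\sigma_x,\sigma_z\}^{\otimes N}$, and $|P|$ counts the non-identity factors. If a state $\tau$ is measured in the bases $\theta$, Parseval's identity gives

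$$\mathbb E_{\theta,S}\Big[2^{|S|}\sum_{a_S}\Pr(a_S)^2\Big]=1+g(\tau)^2.\tag{24}$$

Let $g_*$ be the maximum of $g(U^\dagger\varphi U)$ over pure product states $\varphi$. By convexity $g(U^\dagger\tau_eU)\le g_*$, and $g(\mathbf 1/d)=0$. The Shannon entropy of $a_S$ is at least $-\log\sum_{a_S}\Pr(a_S)^2$. Equation (24) and Jensen's inequality then give

$$pN\,I\le\sum_e\pi_e\log\big[1+g(U^\dagger\tau_eU)^2\big]\le\xi\log(1+g_*^2).\tag{25}$$

#### Optimization over Eve's measurements

We first show that $g(\tau)^2\le\lambda:=(1+p/2)^N$ for every state, by a conditioning argument as in Ref. [19]. In Eq. (24), condition on the outcomes at the sifted positions before $N$. The last qubit then has some Bloch vector $\mathbf s$. Averaging over $\theta_N$ and over whether $N\in S$ produces the factor

$$1+\frac p2(s_x^2+s_z^2)\le1+\frac p2.$$

Induction on $N$ proves the claim.

For unit vectors $\psi$ and $\psi'$, the operator $|\psi\rangle\langle\psi|-|\psi'\rangle\langle\psi'|$ is a difference of two orthogonal pure states times a factor of at most $\|\psi-\psi'\|$. Hence $\psi\mapsto g(|\psi\rangle\langle\psi|)$ has Lipschitz constant $2\sqrt\lambda$.

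For uniform $\psi$ and $P\neq\mathbf 1$ we have $\mathbb E\langle\psi|P|\psi\rangle^2=1/(d+1)$. Therefore

$$\mathbb Eg^2=\frac{(1+p)^N-1}{d+1}\le\beta:=\Big(\frac{1+p}2\Big)^N.$$

Note that $d\beta/\lambda\ge(6/5)^N$. For a fixed $\varphi$ and Haar-random $U$, Eq. (3) thus gives

$$\Pr\Big[g(U^\dagger\varphi U)>(1+N^{-1})\sqrt\beta\Big]\le\exp\Big[-\frac{(6/5)^N}{8N^2}\Big].\tag{26}$$

Take an $N^{-2}$-net of the Bloch sphere with at most $(3N^2)^3$ points, and form the at most $(3N^2)^{3N}$ products of its states. For $N\ge128$, a union bound shows that all these products satisfy $g(U^\dagger\varphi U)\le(1+N^{-1})\sqrt\beta$, except with probability less than $e^{-N}$.

Any pure product state can be moved to the net one qubit at a time. Each move adds a difference of two pure product states times a factor of at most $1/(2N^2)$. It therefore changes $g$ by at most $g_*/N^2$. Hence $g_*\le(1+N^{-1})\sqrt\beta+g_*/N$, which implies

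$$g_*^2\le1.035\,\beta.$$

#### Results

We combine this bound with Eqs. (17), (23), and (25), and use $2\cdot1.035/\ln2<3$. **For $N\ge128$, with probability at least $1-2^{-N}$, a Haar-random gate is scrambling and every IR attack on it satisfies**

$$\boxed{\,I\le\frac{3\kappa_N}{N}\,Q\quad(p=1),\qquad I\le\frac{6\kappa_N}{N}\Big(\frac34\Big)^NQ\quad(p=\tfrac12).\,}\tag{27}$$

In the accounting of Ref. [2], the ratio $I/Q$ is below $0.17$ at $N=128$ and is at most $(6+o(1))/N$. The earlier values are $1/4$ for $z$ and $x$ measurements [2] and $0.5965$ for arbitrary bases [3]. For the key that actually survives sifting, the ratio is below $10^{-16}$ at $N=128$.

For a lower bound valid for every gate, let Eve measure the first $N-1$ qubits in the $z$ basis and the last in a uniformly random basis. Let her send Bob random states, so that $Q=1/2$. Her $N$ outcomes are uniform when $a$ is unknown.

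Given $a$, $\theta$, and the first $N-1$ outcomes, the last qubit is pure. Its outcome therefore has mean entropy $\int_0^1H_{\rm bin}(s)\,ds=1/(2\ln2)$. Eve thus gains at least $1-1/(2\ln2)>0.278$ bits whenever the whole group is sifted, which happens with probability $p^N$. Hence she can always achieve

$$I\ge0.55\,\frac{p^{N-1}}{N}\,Q.\tag{28}$$

The order $1/N$ in Eq. (27) is therefore optimal for $p=1$. For $p=1/2$, no gate gives a decay faster than exponential.

### 4.5 Gates of polynomial size

A typical Haar-random gate needs exponentially many elementary gates. However, our arguments only require moments of polynomial order, so Sec. 2.4 applies.

The quantity $\operatorname{Tr}\Gamma_m^q$ is a polynomial of degree $4N$ in $U$ and in $\bar U$. The absolute values of its coefficients sum to $2^{O(N^2)}$. By Eq. (13), its Haar expectation is at most $d^2(\gamma_m/4)^q$. A design of accuracy $\zeta=2^{-O(N^2)}$ keeps the expectation below twice this bound. By Markov's inequality, the circuit is scrambling except with probability $2N\,4^{-N}$.

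Similarly, $g(U^\dagger\varphi U)^{2t}$ with $t=N^3$ has degree $2t$ in $U$ and in $\bar U$, with coefficient sum $2^{O(N^4)}$. By Eq. (26) and $g^2\le\lambda$, its Haar expectation is at most $2[(1+N^{-1})^2\beta]^t$ for large $N$. A design of accuracy $2^{-O(N^4)}$ satisfies the same bound with $3$ in place of the prefactor $2$.

Markov's inequality then gives $g\le(1+N^{-1})^2\sqrt\beta$ except with probability $3e^{-N^2}$. This survives the union bound over the net, and again $g_*^2\le1.035\,\beta$ for large $N$.

Thus a random circuit of $\mathrm{poly}(N)$ two-qubit gates satisfies Eqs. (21), (22), and (27) with probability $1-2^{-\Omega(N)}$. The circuit is drawn once and published, and it can be reused for all groups.

## 5 Conclusions

We have determined the large-group limit of the protocol of Ref. [2] under general attacks. Eve's information can be lowered from the BB84 value $H_{\rm bin}(Q)$ to $2Q$ and no further, and the key rate guaranteed by a given QBER tends to $1-2Q$. Against intercept-resend attacks, the eightfold improvement becomes linear in $N$ in the original accounting and exponential in $N$ for the sifted key. Almost every gate achieves these bounds, as do random circuits of polynomial size. Against general attacks, a non-Clifford gate is necessary.

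As in Ref. [2], the comparison is made at equal QBER after decoding. The gate also amplifies innocent noise, because Eq. (17) applies to any channel acting on the qubits in order. Independent noise must therefore be at most of order $1/N$ per qubit, and we do not claim a higher key rate than BB84 over a given physical channel.

Several questions remain for future research. Our bounds start at $N=128$ and do not identify the best gate for small groups. The gates are random, and a deterministic construction would be of interest. The base of the optimal exponential decay under intercept-resend attacks is only known to lie between $1/2$ and $3/4$. Finally, the analysis should be extended to channels with loss.
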